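\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,bm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\bm Z}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathscr K}
\newcommand{\W}{\mathscr W}
\newcommand{\Q}{\mathscr Q}
\newcommand{\T}{\mathscr T}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathsf H}
\newcommand{\oN}{\overline N}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\BM}{\mathrm{BM}}
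\newcommand{\vir}{\mathrm{vir}}
\newcommand{\la}{\langle\lambda\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ssupp}{SS}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Str}{Str}

\title{A de Rham theorem for microlocal homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Z$ be the derived zero locus of a section of a vector bundle on a smooth complex variety. We define a de Rham complex of currents on $\Z$ whose characteristic set is the scheme of singularities $T^*[-1]\Z$.

Our main result is that, for every closed cone $\Lambda\subset T^*[-1]\Z$ containing the zero section, the currents with H\"ormander wave front set in $\Lambda$ compute the $\Lambda$-microlocal homology of Nadler and Schefers, that is, the cohomology of the Donaldson--Thomas sheaf with supports in $\Lambda$. This proves precise forms of two conjectures of Ben-Zvi. The main step is a microlocal Poincar\'e lemma with a uniform loss of derivatives. We also show that every Borel--Moore class has minimal singular supports, but not always a least one, and that every coherent complex has a Chern character current whose wave front set lies in its Arinkin--Gaitsgory singular support.
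\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
On an oriented manifold, smooth forms compute cohomology and currents compute Borel--Moore homology. Poincar\'e duality then says that every closed current is cohomologous to a smooth form, and this is a consequence of the ellipticity of the de Rham complex.

On a singular local complete intersection $Z$, and more generally on a quasi-smooth derived scheme $\Z$, the two theories differ. Nadler introduced a family of theories lying between them, called microlocal homology. Schefers \cite{Sch22} proved that this family is intrinsic to $\Z$, by expressing it in terms of the Donaldson--Thomas sheaf $\varphi$ of \cite{BBDJS} on the classical scheme $T^*[-1]\Z$. We take his formula as the definition, with the grading of \cite[\S2.3]{DHKSV}, where these groups appear in the study of $\chi$-independence.

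\begin{defn}
Let $\Z$ have virtual dimension $d$, and let $\Lambda\subset T^*[-1]\Z$ be closed and conic. The \emph{$\Lambda$-microlocal homology} of $\Z$ is
\[H^\Lambda_j(\Z):=H^{d-j}_\Lambda(T^*[-1]\Z;\varphi).\]
\end{defn}

The zero section gives $H^{2d-j}(Z)$, and the whole of $T^*[-1]\Z$ gives $H_j^{\BM}(Z)$. The definition does not say what a cycle is for the cones in between. Schefers asks for such a description and records two conjectures of Ben-Zvi \cite[\S\S6.2--6.3]{Sch22}:
\begin{itemize}
\item microlocal homology should have a resolution by currents whose regularity, for instance their wave front set, is prescribed by $\Lambda$;
\item chains on $Z$ should have a singular support, which measures the obstruction to replacing them by smooth ones.
\end{itemize}
Both are stated informally. The first difficulty in making them precise is that, for $Z=f^{-1}(0)\subset X$, wave front sets of currents on $X$ lie in $T^*X$, whereas $T^*[-1]\Z$ is the \emph{kernel} of the transpose of $df$, a map to $T^*X$. In fact no regularity condition on currents on $X$ itself can work in general (\S\ref{ss:nogo}).

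We use instead currents on the derived scheme $\Z$. If $f$ takes values in a vector space $V$, these are the ordinary currents on $X\times V$, with a different grading and differential. With this change both conjectures hold.

\begin{thm*}
The currents on $\Z$ with wave front set in $\Lambda$ form a soft resolution of the $\Lambda$-microlocal homology of $\Z$.
\end{thm*}

\subsection{Main results}
Let $f$ be a section of a vector bundle $E$ on a smooth complex variety $X$, and let $\Z$ be its derived zero locus. Every quasi-smooth derived scheme is locally of this form, and the conjectures concern the case $E=X\times V$. We assume neither flatness nor properness.

Choose real coordinates $x_a$ on $X$ and real linear coordinates $s_j$ on the fibers of $E$, so that $f=(f_j)$. A \emph{current on $\Z$} is a sum of terms $u(x,s)\,dx^I\theta^J$, where $u$ is a distribution on $E$ and the $\theta_j$ are odd variables of degree $-1$. The differential is
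\begin{equation}\label{eq:d}
d_f=\sum_a dx_a\,L_a+\sum_j F_j\frac{\partial}{\partial\theta_j},\qquad
L_a=\frac{\partial}{\partial x_a}-i\sum_j\frac{\partial f_j}{\partial x_a}\frac{\partial}{\partial s_j},\qquad F_j=s_j+if_j(x).
\end{equation}
In coordinates $(x,s;\xi,\lambda)$ on $T^*E$, the symbols of the $L_a$ and $F_j$ vanish simultaneously on
\begin{equation}\label{eq:char}
\{s=0,\ \xi=0,\ f(x)=0,\ \lambda\circ df_x=0\}=T^*[-1]\Z .
\end{equation}
It therefore makes sense to ask that the $C^\infty$ wave front set $\WF(u)$ of a current lie in $\Lambda$. Let $\D_\Lambda$ be the complex of sheaves on $E$ formed by these currents, and let $\pi:T^*[-1]\Z\to Z$ be the projection.

\subsubsection{First main theorem}
\begin{thm}[= Theorem \ref{thm:main}]\label{intro:main}
Let $\Lambda\subset T^*[-1]\Z$ be any subset which is closed in the analytic topology, is stable under $\R^+$, and contains the zero section. Then $\D_\Lambda$ is a complex of soft sheaves, exact away from $Z$, and there is an equivalence
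\[\D_\Lambda|_Z\simeq R\pi_*R\Gamma_\Lambda\varphi\,[-d],\]
compatible with inclusions of cones. In particular,
\[H^k\big(\Gamma(E;\D_\Lambda),d_f\big)\simeq H^\Lambda_{2d-k}(\Z).\]
\end{thm}

The cone $\Lambda$ need not be algebraic or even subanalytic. By contrast, ordinary currents supported on a closed set already fail to compute its Borel--Moore homology when the set is a convergent sequence. The reason is that distributions do not form a flabby sheaf. We use the fact that microlocal distributions \emph{of a fixed Sobolev order} do. To take advantage of it, we must solve $d_fu=v$ microlocally with a loss of derivatives that is independent of the point and of the size of the neighborhood. We obtain this from a Fourier transform and resolution of singularities. The proof applies to any real analytic $f$.

\begin{rem}
For $E=0$ the statement we prove reduces to the Poincar\'e lemma for currents with prescribed wave front set; compare \cite[\S4]{BGL}. The vector fields $L_a$ are those of the tube structures of Treves \cite{Tre}. Together with the $F_j$ they form a regular holonomic system. The comparison theorems of Kashiwara \cite{Kas} and Andronikof \cite{And} therefore offer another route to the two extreme cones and to the microlocal stalks. They do not address supports in a closed cone, and we do not use them.
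\end{rem}

\subsubsection{Second main theorem}
A cycle on $Z$ in the usual sense defines a closed current on $\Z$ (Lemma \ref{lem:chains}). Say that $\Lambda$ \emph{carries} $\sigma\in H^{\BM}_j(Z)$ if $\sigma$ comes from $H^\Lambda_j(\Z)$. Schefers proposes to define the singular support of $\sigma$ as the minimal such $\Lambda$, and leaves its existence open \cite[\S6.3]{Sch22}.

\begin{thm}[= Theorem \ref{thm:ss}]
A cone carries $\sigma$ if and only if it contains the wave front set of a closed current representing $\sigma$. In particular, $\sigma$ has a smooth representative if and only if it is the cap product of a cohomology class with $[\Z]^{\vir}$. Every carrier of $\sigma$ contains a minimal carrier. A least carrier need not exist, even for $f$ flat and proper.
\end{thm}

Thus singular support is naturally attached to chains, and it can move within a homology class, as ordinary support does.

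\subsubsection{Third main theorem}
Arinkin and Gaitsgory \cite{AG} attach to a coherent complex $\F$ on $\Z$ a cone $\Ssupp(\F)\subset T^*[-1]\Z$, which lies in the zero section exactly when $\F$ is perfect. Perfect and coherent complexes are often compared with smooth functions and distributions. Chern--Weil theory turns this comparison into a theorem.

\begin{thm}[= Theorem \ref{thm:ch}]
Suppose $X$ is quasi-projective. For every bounded coherent complex $\F$ on $\Z$ there is an explicit closed current $\ch(\F)$ on $\Z$ which represents the localized Chern character of $\F$ and satisfies $\WF(\ch(\F))\subset\Ssupp(\F)$.
\end{thm}

\begin{rem}
At the level of cohomology, a relation between coherent singular support and microlocal homology was established in \cite{Sch23} through periodic cyclic homology. See also \cite{Sho} for a topological Chern character of matrix factorizations. What is new here is the current and the bound on its wave front set.
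\end{rem}

\subsection{Additional significance of results}
\subsubsection{Duality and ellipticity}
By \eqref{eq:char}, the de Rham complex of $\Z$ is elliptic exactly when $\Z$ is smooth. The failure of Poincar\'e duality becomes a failure of regularity for a system of differential equations. For the real function $f(x)=x^2$, the field $L=\partial_x-2ix\partial_s$ is the Mizohata operator. Its microlocal kernel at $\lambda>0$ and cokernel at $\lambda<0$ correspond to the vanishing cycles of $x^2$ and of $-x^2$.

\subsubsection{Donaldson--Thomas theory}
Along the way we resolve $\varphi$ itself, away from the zero section, by microlocal currents (Propositions \ref{prop:infinity} and \ref{prop:micro}). In our model the virtual fundamental class is the constant function $1$. H\"ormander's criterion for multiplying distributions gives an intersection product on the singular space $Z$ (Corollary \ref{cor:product}).

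\subsection{Structure of the paper}
In \S\ref{sec:notation} we fix notation. In \S\ref{sec:currents} we define currents on $\Z$. In \S\ref{sec:witten} we compute microlocal homology by forms on $E^\vee$ with growth conditions. In \S\ref{sec:derham} we compare the two complexes and prove the first main theorem. The other two are proved in \S\ref{sec:ss} and \S\ref{sec:ch}. Appendix \ref{app} contains two lemmas on flabby sheaves.

\section{Notation and conventions}\label{sec:notation}

\subsection{Sheaves}
All coefficients are complex. Derived functors carry the letter $R$, and fibers are taken in the derived $\infty$-category. For $A$ locally closed, $G_A$ is the restriction of $G$ to $A$, extended by zero. For $O$ open, $R\Gamma_OG$ is the derived direct image of $G|_O$. Our references are \cite{KS} for sheaves and \cite[Chapters 8 and 18]{Hor} for wave front sets and pseudodifferential operators.

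\subsection{Charts}
A \emph{chart} consists of a real analytic manifold $X$ of dimension $m$, an oriented real analytic vector bundle $p:E\to X$ of rank $r$, and an analytic section $f$, with zero set $Z$. Let $\pi:N\to X$ be the dual bundle, and put
\[w(x,\lambda)=\langle\lambda,f(x)\rangle,\qquad \Sigma=\mathrm{Crit}(w),\qquad \mu=(R\Gamma_{\{w\ge0\}}\C_N)_{\{w=0\}}.\]
The complex $\mu$ is conic and is supported on $\Sigma=\{f(x)=0,\ \lambda\circ df_x=0\}$.

In the \emph{algebraic case} of the introduction, we identify the complex dual of $E$ with its real dual by taking real parts. Then $w$ is the real part of the regular function $\widetilde f$ on $E^\vee$ given by pairing with $f$. The pair $(E^\vee,\widetilde f)$ is a global critical chart for $T^*[-1]\Z$, so that $\Sigma=T^*[-1]\Z$ and $\varphi\simeq\mu[\dim_\C N]$. See \cite[\S2]{Kin22}, \cite[Theorem 4.1]{Kin21} and \cite[Theorems 4.1 and 5.1]{Sch22}. Equivalently,
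\begin{equation}\label{eq:shift}
\mu[r]\simeq\varphi[-d].
\end{equation}

\subsection{Cones}
Let $\oN$ be the fiberwise radial compactification of $N$, and let $B$ be its boundary, the sphere bundle of $N$. We write $\pi$ for all projections from these spaces to $X$. The sign of $w$ on a ray divides $B$ into $B_+$, $B_0$ and $B_-$. We identify $N$ with the conormal bundle of the zero section $X\subset E$. Thus $B$ is a closed subset of the cosphere bundle $q:S^*E\to E$.

A \emph{cone} in $\Sigma$ or in $T^*E$ is a closed $\R^+$-stable subset containing the zero section. The set of rays of a cone $\Lambda$ is $S\Lambda$. We write $\la=(1+|\lambda|^2)^{1/2}$.

\subsection{Uniform filtrations}
Let $C_0\subset C_1\subset\cdots$ be subcomplexes of a complex of sheaves $C$, with union $C$.

\begin{defn}
The filtration is \emph{uniform} if for each $k$ there is a $k'\geq k$ such that, at every point, every germ $u$ of $C$ with $du\in C_k$ lies in $C_{k'}+dC$.
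\end{defn}

In other words, $C/C_k\to C/C_{k'}$ is zero on cohomology sheaves. This holds if every $C_k\to C$ is a quasi-isomorphism. Two filtrations are \emph{interleaved} if each term of either lies in a term of the other. Uniformity is preserved by passing to an interleaved filtration, and by dividing by a subcomplex of $C_0$.

\section{Currents on a derived zero locus}\label{sec:currents}

In \S\S\ref{sec:currents}--\ref{sec:derham} we work with an arbitrary chart.

\subsection{The complex of currents}
Over a coordinate neighborhood on which $E$ has an oriented frame, put
\[\D=\mathcal Db_E\otimes\textstyle\bigwedge(dx_1,\dots,dx_m,\theta_1,\dots,\theta_r),\qquad \deg dx_a=1,\quad\deg\theta_j=-1,\]
where $\mathcal Db_E$ is the sheaf of distributions. The operators $L_a$ and $F_j$ of \eqref{eq:d} commute with each other, so $d_f^2=0$. On the subalgebra $\A$ of elements with smooth coefficients, $d_f$ is the odd derivation given by
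\begin{equation}\label{eq:der}
x\mapsto dx,\qquad dx\mapsto0,\qquad\theta\mapsto s+if,\qquad s\mapsto-i\,df .
\end{equation}

For a change of frame with matrix $A(x)$, so that $f'=Af$, we set
\[\theta'=A\theta,\qquad s'=As+(dA)\theta .\]
A distribution in $s'$ is evaluated on this expression by its Taylor series in the nilpotent element $(dA)\theta$. These substitutions satisfy the cocycle condition, since $s$ transforms as $d\theta$ would. They preserve \eqref{eq:der}, because
\[d_f\theta'=s'+if',\qquad d_fs'=(dA)s-iA\,df-(dA)(s+if)=-i\,df'.\]
By density they commute with $d_f$ on distributions as well. We obtain complexes $\A\subset\D$ on the total space $E$.

The wave front set of a current is the union of the wave front sets of its coefficients. It does not depend on the frame, since the substitution above and its inverse are changes of coordinates on $E$ followed by differential operators.

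\begin{defn}
For a cone $\Gamma\subset T^*E$, let $\D_\Gamma\subset\D$ be the subcomplex of currents with wave front set in $\Gamma$. We use the same notation for cones in $\Sigma$.
\end{defn}

These sheaves are locally $C^\infty_E$-modules, hence soft. Let $\iota_a$ denote contraction with $\partial/\partial x_a$. Then
\begin{equation}\label{eq:koszul}
d_f\iota_a+\iota_ad_f=L_a,\qquad d_f\theta_j+\theta_jd_f=F_j .
\end{equation}
Away from $Z$ some $F_j$ is invertible, so $\D_\Gamma$ is exact there.

\begin{rem}
The derived zero locus is the dg-manifold with coordinates $(x,\theta)$ and homological vector field $Q=\sum f_j\partial_{\theta_j}$. Our currents are the distributions on its shifted tangent bundle, with $s=d\theta$, and $d_f$ is the sum of $d$ and the Lie derivative along $iQ$. Forms that depend non-polynomially on $d\theta$ go back to Bernstein and Leites \cite{BL}. The factor $i$ matters, since it places the characteristic set over $Z$.
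\end{rem}

\subsection{Microlocal currents}
Let $\K$ be the complex of sheaves on $S^*E$ whose stalk at $y$ consists of the currents near $q(y)$, modulo those with $y\notin\WF(u)$. Pseudodifferential operators act on the coefficients. The support of the section of $\K$ defined by $u$ is the set of rays of $\WF(u)$. A microlocal partition of unity gives $q_*\K=\D/\A$, and hence an exact sequence
\begin{equation}\label{eq:ses}
0\to\A\to\D_\Gamma\to q_*\Gamma_{S\Gamma}\K\to0 .
\end{equation}
Let $\K_k\subset\K$ be the subcomplex in which the coefficient of $dx^I\theta^J$ has a representative in the Sobolev space $H^{-k-|I|}$. Its terms are flabby by Lemma \ref{lem:flabby}, and $\K=\bigcup\K_k$ is soft.

\begin{lem}\label{lem:elliptic}
The complexes $\K$ and $\K_k$ are exact outside $S\Sigma$.
\end{lem}

\begin{proof}
The symbols of $L_a$ and $F_j$ are $i\xi_a+\langle\lambda,\partial_af\rangle$ and $s_j+if_j$. At a point outside $S\Sigma$ one of these operators is elliptic. Its microlocal inverse $P$ commutes with all the others. By \eqref{eq:koszul}, $\iota_aP$ or $\theta_jP$ is a contracting homotopy, and it preserves $\K_k$.
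\end{proof}

\section{The Witten complex}\label{sec:witten}

\subsection{Stating the Poincar\'e lemma}
Let $j:N\to\oN$ be the inclusion, let $\Omega$ be the smooth de Rham complex of $N$, and let $\rho$ be a defining function of $B$.

\begin{defn}
For $k\ge0$, let $\W_k\subset j_*\Omega$ consist of the forms $\alpha$ such that, near each point of $B$ and in smooth coordinates on $\oN$, every coefficient $c$ of $\alpha$ or $d\alpha$ satisfies
\[|\partial^\gamma c|\le C_\gamma\,\rho^{-k(1+|\gamma|)}e^{w}\quad\text{for all }\gamma .\]
Let $\W=\bigcup\W_k$. Let $\W_\rd$ be the subcomplex defined by the bounds $|\partial^\gamma c|\le C_{\gamma,M}\rho^Me^w$ for all $\gamma$ and all $M>0$. Put $\Q=\W/\W_\rd$ and $\Q_k=\W_k/\W_\rd$, regarded as complexes on $B$.
\end{defn}

All of these sheaves are fine. We have $\partial^\gamma w=O(\rho^{-1-|\gamma|})$. So $\alpha$ lies in $\W$ if and only if the coefficients of $b=e^{-w}\alpha$ in the coordinates $(x,\lambda)$ locally satisfy
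\begin{equation}\label{eq:growth}
|\partial^\gamma b|\le C_\gamma\la^{k(1+|\gamma|)}\quad\text{for all }\gamma
\end{equation}
for some $k$. The filtration by this $k$ is interleaved with $(\W_k)$. Likewise, $\alpha$ lies in $\W_\rd$ if and only if $b$ decreases rapidly with all its derivatives. In terms of $b$ the differential is Witten's operator $d+dw\wedge$.

\begin{thm}\label{thm:poincare}
Let $h:B_-\to\oN$ be the inclusion.
\begin{enumerate}[(i)]
\item Over a neighborhood of any point of $X$, the filtrations $(\W_k)$ and $(\Q_k)$ are uniform.
\item $\W$ is exact on $B_-$, and the inclusion $\W\subset j_*\Omega\simeq\C_{\oN}$ induces an equivalence
\[\W\simeq\fib(\C_{\oN}\to Rh_*\C_{B_-}).\]
\item The inclusion $\C_{N\cup B_+}\to\W_\rd$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

Exactness on $B_-$ determines the map in (ii) uniquely, so all three statements are local on $X$. We prove them on a resolution where $w$ is a monomial, as is usual for de Rham complexes with exponential growth conditions; compare \cite{Hien}. The additional point is to keep track of $k$.

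\subsection{Resolving the potential}
Shrink $X$ to a relatively compact coordinate ball on which $E$ is trivial. Write $\lambda=\omega/\rho$ with $|\omega|=1$. A neighborhood of $B$ in $\oN$ is then $B\times[0,\infty)$, and $w=g/\rho$, where $g(x,\omega)=\langle\omega,f(x)\rangle$.

By principalization and embedded resolution \cite{Hir,BM}, there is a proper analytic map from a manifold to $B\times\R$ with the following properties. It is an isomorphism outside $\{g=\rho=0\}$, the ideal $(g,\rho)$ pulls back to an invertible ideal, and $\rho$ pulls back locally to a unit times a monomial. Cut this manifold along the normal crossing divisor $\rho=0$ and keep the pieces on which $\rho\ge0$. We get a manifold with corners $Y$, with interior $N$, and a proper map $\beta:Y\to\oN$ which is an isomorphism outside $B_0$.

Each point of $\partial Y$ is the origin of a coordinate box $[0,\varepsilon]^l\times(-\varepsilon,\varepsilon)^{m+r-l}$, with $\varepsilon\le1$, in which $\rho$ is a unit times $y^n=y_1^{n_1}\cdots y_l^{n_l}$ and all $n_i>0$. Since one of $g$ and $\rho$ divides the other, there are two possibilities.
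\begin{itemize}
\item The function $w$ is smooth on the box. In this case put $a=0$.
\item After absorbing a unit into a coordinate, $w=\pm y^{-a}$ with $0\neq a\in\mathbb N^l$.
\end{itemize}
Thus $w$ extends to a continuous map $Y\to[-\infty,\infty]$. Let $D_\pm=w^{-1}(\pm\infty)$. These sets are locally unions of facets $\{y_i=0\}$, so they are topological manifolds with boundary. Let $D_+^\circ$ be the interior of $D_+$. It consists of the points where $w=y^{-a}$ with all of $a_1,\dots,a_l$ positive.

Define $\widetilde\W_k$ and $\widetilde\W_\rd$ on $Y$ by the same bounds as before, now in coordinates on $Y$.

\begin{lem}\label{lem:monomial}
The inclusions $\C_{Y\setminus D_-}\to\widetilde\W_k$, for every $k\geq0$, and $\C_{N\cup D_+^\circ}\to\widetilde\W_\rd$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
Work at the origin of a box. The bounds involve the weights $y^{Mn}e^w$, with $M\le0$ for $\widetilde\W_k$ and $M>0$ for $\widetilde\W_\rd$. When $w$ is smooth we may omit $e^w$. Call a weight \emph{almost increasing} in $y_i$ if increasing $y_i$ can lower it by at most a bounded factor, and define \emph{almost decreasing} similarly.

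If $a_i>0$, then $y^{Mn}\exp(-y^{-a})$ is almost increasing in $y_i$ for every $M$. Indeed, for $u\ge1$ the ratio of its values at $y_i/u$ and at $y_i$ is
\[u^{-Mn_i}\exp\big(-y^{-a}(u^{a_i}-1)\big)\le u^{|M|n_i}e^{1-u},\]
which is bounded. Taking reciprocals, $y^{Mn}\exp(y^{-a})$ is almost decreasing in $y_i$. If $a_i=0$, the weight depends on $y_i$ only through $y_i^{Mn_i}$. We are therefore in one of two cases.

\emph{Case 1: a point of $D_-$ for $\widetilde\W_k$, or of $\partial Y\setminus D_+^\circ$ for $\widetilde\W_\rd$.} For some $i\le l$, all the weights are almost increasing in $y_i$ and tend to zero with $y_i$. Contract with $\partial/\partial y_i$ and integrate from $y_i=0$. This defines an operator $H$ with $dH+Hd=1$.

\emph{Case 2: any other point of $\partial Y$.} All the weights are almost decreasing in each of $y_1,\dots,y_l$, and are independent of the other coordinates. Apply the usual homotopy one variable at a time, integrating from $y_i=\varepsilon$ for $i\le l$ and from $y_i=0$ for $i>l$. This defines $H$ with $dH+Hd=1-\mathrm{ev}$, where $\mathrm{ev}$ is evaluation of the degree zero part at an interior point.

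In both cases, a derivative of $H\alpha$ at $y$ is bounded by derivatives of $\alpha$ of at most the same order, at points where the weights are at most a constant times their values at $y$. So $H\alpha$ satisfies the same bounds as $\alpha$. The homotopy formula gives the bounds for $dH\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poincare}}
\subsubsection{Uniformity}
Since $\beta$ is smooth, $\W_k\subset\beta_*\widetilde\W_k$. The Jacobian determinant of $\beta$ is analytic and vanishes only where $\rho$ does. By the \L ojasiewicz inequality its absolute value is at least $c\rho^{k_0}$. As $\beta$ is proper, one $k_0$ suffices after shrinking $X$. The entries of the inverse Jacobian matrix then have derivatives $O(\rho^{-k_0(1+|\gamma|)})$. The chain rule gives $\beta_*\widetilde\W_k\subset\W_{k'}$, with $k'$ depending only on $k$, and also $\beta_*\widetilde\W_\rd=\W_\rd$.

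The sheaves are fine, so Lemma \ref{lem:monomial} gives $\beta_*\widetilde\W_k\simeq R\beta_*\C_{Y\setminus D_-}$ for every $k$. Hence $(\W_k)$ is interleaved with a filtration by quasi-isomorphic subcomplexes. This proves (i), and shows that $\W\simeq R\beta_*\C_{Y\setminus D_-}$.

\subsubsection{Moderate growth}
We have $R\beta_*\C_Y=Rj_*\C_N=\C_{\oN}$. So for (ii) it suffices to show that restriction
\begin{equation}\label{eq:Dminus}
R\beta_*\C_{D_-}\to Rh_*\C_{B_-}
\end{equation}
is an equivalence. Fix $y\in B$. Let $U$ run through its neighborhoods in $B$, let $\varepsilon\to0$ and let $c\to\infty$. The sets
\[O=\beta^{-1}(U\times[0,\varepsilon))\cap\{w<-c\}\]
form a basis of neighborhoods of the compact set $\beta^{-1}(y)\cap D_-$. So the stalk of \eqref{eq:Dminus} at $y$ is the colimit of the restrictions $H^*(O)\to H^*(U\cap B_-)$. Now $O$ contains the open subset
\[O'=\{(y',\rho)\in U\times[0,\varepsilon):g(y')<-c\rho\}.\]
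Both are topological manifolds with boundary, with the same interior $O\cap N$, so $O'\subset O$ is a homotopy equivalence. Shrinking $\rho$ retracts $O'$ onto $U\cap B_-$. This proves (ii).

\subsubsection{Rapid decay}
The same argument for $-w$ identifies $R\beta_*\C_{D_+}$ with the derived direct image of the constant sheaf on $B_+$. The manifold with boundary $D_+$ is orientable, because $Y$ is. Verdier duality therefore gives $R\beta_*\C_{D_+^\circ}\simeq\C_{B_+}$. By Lemma \ref{lem:monomial} the left side is $\W_\rd|_B$, so $\W_\rd$ is exact on $B\setminus B_+$. Over $N\cup B_+$ the map $\beta$ is an isomorphism and the lemma applies directly. This proves (iii). \qed

\subsection{Recovering microlocal homology}
For a cone $\Lambda\subset\Sigma$ and a complex $G$ on $\oN$, put
\[\HH_\Lambda(G)=\fib\big(R\pi_*G\to R\pi_*R\Gamma_{B\setminus S\Lambda}(G_{B_0})\big),\]
where $G_{B_0}$ is regarded as a complex on $B$.

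\begin{prop}\label{prop:infinity}
The pullback of $\Q$ to $N\setminus X$ is equivalent to $\mu$. Moreover, naturally in $\Lambda$,
\[\fib\big(\pi_*\W\to R\pi_*R\Gamma_{B\setminus S\Lambda}\Q\big)\simeq\HH_\Lambda(\W)\simeq R\pi_*R\Gamma_\Lambda\mu .\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:poincare}, $\Q$ is exact on $B_\pm$ and $\W_\rd$ is exact on $B_0$. So $\Q\to\Q_{B_0}\leftarrow\W_{B_0}$ are quasi-isomorphisms, which gives the first displayed equivalence.

Let $O_\pm=\{\pm w>0\}\cup B_\pm$, which is open in $\oN$. Put
\[G=\fib(\C_{\oN}\to R\Gamma_{O_-}\C_{\oN}),\qquad\overline\mu=G_{\oN\setminus(O_+\cup O_-)} .\]
Then $\overline\mu|_N=\mu$. Restriction from $O_-$ to $B_-$ and Theorem \ref{thm:poincare}(ii) give maps
\[\W\longleftarrow G\longrightarrow\overline\mu .\]
Under $\oN\setminus X\simeq B\times(0,\infty]$ we have $O_\pm=B_\pm\times(0,\infty]$. It follows that both maps are equivalences on $B_0$, and that the left one becomes an equivalence under $R\pi_*$. So does the right one: its fiber is $\C_{O_+}$, and $(0,\infty]$ has no cohomology with compact supports. Hence $\HH_\Lambda(\W)\simeq\HH_\Lambda(\overline\mu)$.

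Finally, on $B\times(0,\infty]$ the complex $\overline\mu$ is pulled back from $\overline\mu|_B\simeq\Q$. Therefore $\HH_\Lambda(\overline\mu)$ is the fiber of $R\pi_*\mu\to R\pi_*R\Gamma_{N\setminus(\Lambda\cup X)}\mu$. This is $R\pi_*R\Gamma_\Lambda\mu$, because $\Sigma\cap X\subset\Lambda$.
\end{proof}

\section{The de Rham equivalence}\label{sec:derham}

\subsection{Stating the equivalence}
\begin{thm}\label{thm:main}
Let $(X,E,f)$ be a chart, let $\Gamma\subset T^*E$ be any cone, and put $\Lambda=\Gamma\cap\Sigma$. There is an equivalence, natural in $\Gamma$,
\[\D_\Gamma|_X\simeq R\pi_*R\Gamma_\Lambda\mu\,[r].\]
Consequently $H^k(\Gamma(E;\D_\Gamma))\simeq H^{k+r}_\Lambda(N;\mu)$.
\end{thm}

Theorem \ref{intro:main} follows from this and \eqref{eq:shift}. The second assertion follows from the first, since $\D_\Gamma$ is soft and is exact away from $Z$.

\subsection{The Fourier transform}
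Extend $d_f$ to forms in $\lambda$ by $d_f\lambda=d\lambda$. For a section $\alpha$ of $\pi_*\W$, set
\[\Phi(\alpha)=\int_{N/X}e^{\,i\,d_f\langle\lambda,\theta\rangle}\,\alpha=\int_{N/X}e^{\,i\langle\lambda,s\rangle+i\langle d\lambda,\theta\rangle}\,e^{-w}\alpha .\]
Explicitly, a term $b\,dx^Id\lambda^J$ of $e^{-w}\alpha$ contributes a nonzero constant times
\[\Big(\int e^{i\langle\lambda,s\rangle}b(x,\lambda)\,d\lambda\Big)dx^I\theta^{J^c},\]
where the integral is the Fourier transform of a tempered distribution. The kernel $e^{id_f\langle\lambda,\theta\rangle}$ is independent of the frame and is $d_f$-closed. By Stokes' theorem for rapidly decreasing $b$, and by density in general, $\Phi$ is an injective map of complexes
\[\Phi:\pi_*\W[r]\to p_*\D .\]
We suppress the signs that come from the shift.

The next two lemmas concern germs over a point of $X$ and do not use analyticity. We may therefore take $X=\R^m$ and $E=\R^m\times\R^r$, and cut off $f$ so that it has compact support. Let $\T$ be the space of currents $\Phi(\alpha)$ with compact support in $x$. We write $\hat u=e^{-w}\alpha$ for the partial Fourier transform of $u=\Phi(\alpha)$. Call $u$ \emph{negligible} at $y\in B$ if $\alpha$ lies in $\W_\rd$ near $y$.

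\begin{lem}\label{lem:fourier}
Let $y=(x,\omega)\in B$.
\begin{enumerate}[(i)]
\item If $u\in\T$ and $\hat u$ satisfies \eqref{eq:growth}, then $u\in H^{-k-r}$. If $u$ is negligible at $y$, then $y\notin\WF(u)$.
\item Let $u\in H^{-k}$ have compact support, with $\WF(u)\subset\{|\xi|\le|\lambda|\}$. Then $u\in\T$, and $\hat u$ satisfies \eqref{eq:growth} with an index depending only on $k$. If $\WF(u)$ contains no point $(x,s;\xi,\omega)$, then $u$ is negligible at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim is Plancherel's theorem. For the second, choose a cutoff $\chi_1$ near $x$ and a conic cutoff $\chi_2$ near $\omega$ such that $\chi_1\chi_2\hat u$ is a Schwartz function. Near $x$, the current $u$ differs by a smooth form from the transform of $\chi_1(1-\chi_2)\hat u$. The full Fourier transform of the latter vanishes for large $(\xi,\lambda)$ in a conic neighborhood of $(0,\omega)$.

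(ii) Let $\chi$ be a test function on $\R^m$. The full Fourier transform of $\chi s^\gamma u$ is $O((1+|\xi|+|\lambda|)^k)$. It decreases rapidly on every closed cone of directions that do not occur in $\WF(\chi u)$ \cite[Proposition 8.1.3]{Hor}, in particular on $|\xi|\ge2|\lambda|$. Inverting the transform in $\xi$ gives
\[\partial_x^{\gamma'}\partial_\lambda^\gamma(\chi\hat u)=O(\la^{k+m+|\gamma'|}).\]
Under the last hypothesis, and for $\chi$ supported near $x$, the rapid decrease holds for all $\xi$ when $\lambda$ lies in a conic neighborhood of $\omega$. This gives negligibility.
\end{proof}

By (i), cutting off a germ and applying $\Phi$ defines a map of complexes of sheaves $\Q[r]\to\K|_B$. To invert it up to homotopy, we push an arbitrary current into the tube
\[T_\varepsilon=\{|s_j|\le\varepsilon,\ |\xi_a|\le\varepsilon|(\xi,\lambda)|\text{ for all }j,a\}.\]
For small $\varepsilon$ this tube lies in $\{|\xi|\le|\lambda|\}$.

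\begin{lem}\label{lem:cutoff}
For each small $\varepsilon>0$ there are matrices $R$ and $H$ of properly supported pseudodifferential operators of order at most $0$, with $1-R=d_fH+Hd_f$, such that:
\begin{enumerate}[(i)]
\item if $u$ has compact support in $x$, then $Ru$ has compact support and $\WF(Ru)\subset\WF(u)\cap T_\varepsilon$;
\item $R$ and $H$ preserve $\T$, and preserve negligibility at every point of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $L_a$ is elliptic where $\xi_a\ne0$ and commutes with translations in $s$. Choose $P_a$ of order $-1$ which inverts it microlocally on $\{|\xi_a|>\varepsilon|(\xi,\lambda)|\}$. We take its symbol independent of $s$, with estimates uniform in $x$, and its kernel supported within distance $1$ of the diagonal. Put $H_a=\iota_aP_a$ and $R_a=1-d_fH_a-H_ad_f$. Then
\[R_a=1-P_aL_a-\sum_b dx_b\,\iota_a[L_b,P_a]-\sum_j\partial_{\theta_j}\iota_a[F_j,P_a].\]
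So $R_a$ has order $0$, has a symbol independent of $s$, and is microlocally zero where $P_a$ inverts $L_a$.

Next let $\chi\in C_c^\infty(-\varepsilon,\varepsilon)$ equal $1$ near $0$. Let $H'_j$ be multiplication by $\eta_j=\theta_j(1-\chi(s_j))/F_j$. Then $R'_j=1-d_fH_j'-H_j'd_f$ is multiplication by $1-d_f\eta_j$. This form is supported in $|s_j|\le\varepsilon$, because $d_f(\theta_j/F_j)=1$. The coefficients of both forms have bounded derivatives.

Set $R=R'_1\cdots R'_rR_1\cdots R_m$. Each factor is a chain map homotopic to the identity. Telescoping gives a homotopy $H$ which is a sum of products of the operators above. Property (i) follows from the construction.

It suffices to check (ii) for the two kinds of operator that occur. Multiplication by a function with bounded derivatives is local in $x$. For fixed $x$ it is a pseudodifferential operator of order $0$ in $s$, which commutes with $s$. It is thus bounded on each $H^\sigma(\R^r)$, and has order $-\infty$ between frequency cutoffs to disjoint closed cones. An operator whose symbol is independent of $s$ is local in $\lambda$. It acts on $\hat u(\cdot,\lambda)$ by a pseudodifferential operator in $x$ of order at most $0$, uniformly in $\lambda$ and likewise for its $\lambda$-derivatives. Its kernel is $O(\la^{-\infty})$ with all derivatives away from the diagonal. In both cases only a fixed number of derivatives of $\hat u$ is lost. So \eqref{eq:growth} is preserved up to a change of $k$, and rapid decrease near $y$ is preserved.
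\end{proof}

We write $R'=R'_1\cdots R'_r$, and $H'$ for the corresponding homotopy. Both are multiplication operators.

\subsection{The microlocal equivalence}
\begin{prop}\label{prop:micro}
The map $\Phi:\Q[r]\to\K|_B$ is a quasi-isomorphism. Over a neighborhood of any point of $X$, the filtration $(\K_k)$ is uniform.
\end{prop}

\begin{proof}
Fix $y=(x,\omega)\in B$. As $\varepsilon\to0$, the set of points $(x,s;\xi,\omega)$ of $T_\varepsilon$ shrinks to $y$. So Lemmas \ref{lem:fourier}(ii) and \ref{lem:cutoff}(i) give:
\begin{itemize}
\item[$(*)$] if $u$ has compact support in $x$, then $Ru\in\T$; if also $y\notin\WF(u)$, then $Ru$ is negligible at $y$ for all small $\varepsilon$.
\end{itemize}

\emph{Injectivity.} Let $u\in\T$, with $d_fu$ negligible at $y$. Suppose $u=d_fv$ in $\K_y$, where $v$ has compact support. We have
\[u-d_f(Rv+Hu)=R(u-d_fv)+Hd_fu .\]
For small $\varepsilon$ the right side is negligible at $y$, by $(*)$ and Lemma \ref{lem:cutoff}(ii). Since $Rv+Hu\in\T$, the germ in $\Q_y$ corresponding to $u$ is exact.

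\emph{Surjectivity and uniformity.} Let $u$ and $v$ have compact support, with $v\in H^{-k-m}$ and $d_fu=v$ in $\K_y$. Choose $\varepsilon$ so that $R(d_fu-v)$ is negligible at $y$, and write $Ru=\Phi(\alpha)$. Then
\begin{equation}\label{eq:decomp}
u=\Phi(\alpha)+Hv+d_fHu\ \text{ in }\K_y,\qquad d\alpha=\Phi^{-1}(Rv)\ \text{ in }\Q_y .
\end{equation}
Taking $v=0$ proves surjectivity on cohomology.

In general $Rv\in H^{-k-m}$, whatever $\varepsilon$ is. By Lemma \ref{lem:fourier}(ii), $d\alpha\in\Q_{k_1}$ with $k_1$ depending only on $k$. By Theorem \ref{thm:poincare}(i), $\alpha\in\Q_{k_2}+d\Q$ with $k_2$ depending only on $k_1$. Lemma \ref{lem:fourier}(i) and \eqref{eq:decomp} now give $u\in\K_{k'}+d_f\K$, with $k'$ independent of $u$ and $y$. At points outside $B$ we may take $k'=k$, by Lemma \ref{lem:elliptic}.
\end{proof}

\begin{prop}\label{prop:ends}
The maps $\pi_*\W_\rd[r]\to\A|_X$ and $\pi_*\W[r]\to\D|_X$ induced by $\Phi$ are quasi-isomorphisms.
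\end{prop}

\begin{proof}
The transform $\Phi$ identifies $\pi_*\W_\rd[r]$ with the smooth forms that are Schwartz functions of $s$. These surject onto $\A|_X$, and the kernel consists of the forms vanishing near $s=0$. A closed germ $u$ in the kernel has $R'u=0$ for small $\varepsilon$. Then $u=d_fH'u$, and $H'u$ lies in the kernel. This proves the first claim.

The induced map of quotients is $\pi_*\Q[r]\to(q_*\K)|_X$. The restriction $(q_*\K)|_X\to\pi_*(\K|_B)$ is a quasi-isomorphism, since $\K$ is soft and is exact outside $B$. The composite is a quasi-isomorphism by Proposition \ref{prop:micro}. The second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The filtration $(\K_k)$ is locally uniform and has flabby terms. By Lemma \ref{lem:supports}, the complex $\Gamma_{S\Gamma}\K$ is soft and computes $R\Gamma_{S\Gamma}\K$. By \eqref{eq:ses}, $\D/\D_\Gamma$ is the quotient of $q_*\K$ by $q_*\Gamma_{S\Gamma}\K$. Hence
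\[\D_\Gamma\simeq\fib\big(\D\to Rq_*R\Gamma_{S^*E\setminus S\Gamma}\K\big).\]
By Lemma \ref{lem:elliptic}, we may replace $\K$ by $\K_B$ and $S\Gamma$ by $S\Lambda$ in this formula. Restrict to $X$ and apply Propositions \ref{prop:micro} and \ref{prop:ends}. The two quasi-isomorphisms are compatible, since both are induced by $\Phi$. We obtain
\[\D_\Gamma|_X\simeq\fib\big(\pi_*\W\to R\pi_*R\Gamma_{B\setminus S\Lambda}\Q\big)[r].\]
By Proposition \ref{prop:infinity} this is $R\pi_*R\Gamma_\Lambda\mu[r]$. All the maps are globally defined and natural in $\Gamma$. Coordinates, resolutions and cutoffs were used only to check that they are equivalences. \qed

\section{Singular support of chains}\label{sec:ss}

From now on we are in the algebraic case.

\subsection{The class of a current}
The map $B_-\to X\setminus Z$ is a bundle of open hemispheres. So Theorem \ref{thm:poincare}(ii) gives $\pi_*\W\simeq R\Gamma_Z\C_X$. Together with Proposition \ref{prop:ends}, this yields an isomorphism
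\[\cl:H^k(\Gamma(E;\D))\xrightarrow{\ \simeq\ }H^{k+r}_Z(X)=H^{\BM}_{2d-k}(Z).\]
Under Theorem \ref{thm:main} it corresponds to the dimensional reduction isomorphism $R\pi_*\mu\simeq R\Gamma_Z\C_X$.

We need a formula for $\cl$. A map to $\C_X$ from a complex supported on $Z$ lifts uniquely to $R\Gamma_Z\C_X$, and $\cl\circ\,\Phi$ is the lift of $\alpha\mapsto\alpha|_X$. Choose a metric on $E$, let $f^\flat$ be the section of $N$ dual to $f$, and put
\[\gamma:(X\setminus Z)\times[0,\infty)\to N,\quad\gamma(x,t)=-tf^\flat(x),\qquad I\alpha=-\int_0^\infty\iota_{\partial_t}\gamma^*\alpha\,dt .\]
The integral converges, since $w\circ\gamma=-t|f|^2$, and $dI\alpha+Id\alpha=\alpha|_{X\setminus Z}$. Thus $\alpha\mapsto(\alpha|_X,I\alpha)$ is such a lift, with values in the relative de Rham complex. For closed $\alpha$ we get
\begin{equation}\label{eq:class}
\cl(\Phi(\alpha))=[\alpha|_X,I\alpha]\in H^*(X,X\setminus Z).
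\end{equation}

\begin{lem}\label{lem:chains}
\begin{enumerate}[(i)]
\item The constant $1$ gives a quasi-isomorphism $\C_Z\to\A|_Z$. The inclusion $\A\subset\D$ induces cap product with $[\Z]^{\vir}$, up to sign.
\item Let $c$ be a subanalytic Borel--Moore cycle in $Z$, viewed as a current on $X$. Then $u_c=c\,\delta(s)\,\theta_1\cdots\theta_r$ is a closed current on $\Z$. Its class is $[c]$, up to a nonzero constant depending only on $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Theorem \ref{thm:poincare}(iii) and Proposition \ref{prop:ends}, the stalk of $\A$ at $z\in Z$ has cohomology $H_c^{*+r}(\R^r)$, which is $\C$ in degree zero. Evaluation at $z$, with $dx=\theta=0$, is a chain map because $F_j(z)=0$. It sends $1$ to $1$, which proves the first claim.

Let $\alpha$ be a Thom form of $N$ with compact vertical supports. Then $\Phi(\alpha)$ is smooth and closed, and has value $\pm1$ along $Z$. So it is cohomologous to $\pm1$. By \eqref{eq:class} its class is the pullback of the Thom class along $-f^\flat$. Up to sign, this is the localized Euler class of $(E,f)$, that is, $[\Z]^{\vir}$. A morphism $\C_Z\to R\Gamma_Z\C_X[r]$ acts on cohomology by the product with the image of $1$.

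(ii) Since $c$ lies in $Z$, we have $f_jc=0$ and $df_j\wedge c=0$. Hence $d_fu_c=0$. Integrating the coefficient of $\theta_1\cdots\theta_r$ over $s$ defines a chain map from $p_!\D$ to currents on $X$. By Fourier inversion it sends $\Phi(\alpha)$ to a fixed nonzero multiple of $\alpha|_X$, whenever $\Phi(\alpha)$ has proper support over $X$. The operators $R'$ and $H'$ show that these $\alpha$ form a quasi-isomorphic subcomplex of $\pi_*\W$. So $\cl$ is, up to that multiple, the lift of fiber integration. Fiber integration sends $u_c$ to $c$, and both are supported on $Z$.
\end{proof}

Part (i) is a de Rham form of Kinjo's construction of the virtual class \cite{Kin21}, and its proof is close to the formalism of Mathai and Quillen \cite{MQ}.

\subsection{Carriers}
\begin{thm}\label{thm:ss}
Let $\sigma\in H_j^{\BM}(Z)$.
\begin{enumerate}[(i)]
\item A cone $\Lambda\subset\Sigma$ carries $\sigma$ if and only if $\sigma=\cl(u)$ for a closed current $u$ with $\WF(u)\subset\Lambda$. There is a smooth such $u$ if and only if $\sigma\in H^{2d-j}(Z)\cap[\Z]^{\vir}$.
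\item Every carrier of $\sigma$ contains a minimal carrier.
\item There are a flat proper map $f:X\to\C$ and a class $\sigma$ with two algebraic carriers whose intersection is not a carrier.
\end{enumerate}
\end{thm}

\begin{proof}
(i) This follows from Theorem \ref{thm:main} and Lemma \ref{lem:chains}(i).

(ii) Regard $\sigma$ as an element of $H^k(N;\mu)$, for the appropriate $k$. Then $\Lambda$ carries $\sigma$ if and only if $\sigma$ restricts to zero on $N\setminus\Lambda$. For any open $O\subset N$, Verdier duality identifies $H^k(O;\mu)$ with the dual of $H_c^{-k}(O;\mathbb D\mu)$. Cohomology with compact supports commutes with increasing unions. So if $\sigma$ vanishes on each member of a chain of open sets, it vanishes on their union. The intersection of a chain of carriers is therefore a carrier, and Zorn's lemma applies.

(iii) Let $X=\mathrm{Bl}_{(0,0)}(\C\times\PP^1)\times\PP^1$, and let $f$ be the projection to $\C$. Then $Z=C\times\PP^1$, where $C=C_1\cup C_2$ consists of two projective lines meeting at a point $o$. We have $\Sigma=Z\cup(\{o\}\times\PP^1\times\C)$.

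The class $\sigma=[C_1\times\{t\}]$ is independent of $t\in\PP^1$. It restricts to zero on $Z\setminus(C\times\{t\})$, and hence on the part of $\Sigma$ lying over this set. So it is carried by
\[\Lambda_t=Z\cup(\{(o,t)\}\times\C)\]
for every $t$. The intersection $\Lambda_0\cap\Lambda_\infty$ is the zero section. By the K\"unneth formula, $H^2(Z)\cap[Z]$ is spanned by $[\{o\}\times\PP^1]$ and $[C_1\times\{t\}]+[C_2\times\{t\}]$. It does not contain $\sigma$.
\end{proof}

\begin{cor}\label{cor:product}
Let $\Lambda_1,\Lambda_2\subset\Sigma$ be cones with $\Lambda_1\cap(-\Lambda_2)=Z$. The wedge product of currents defines a graded commutative product
\[H_a^{\Lambda_1}(\Z)\otimes H_b^{\Lambda_2}(\Z)\to H_{a+b-2d}^{\Lambda_1+\Lambda_2}(\Z).\]
For $\Lambda_1=\Lambda_2=Z$ it is the cup product.
\end{cor}

\begin{proof}
By \cite[Theorem 8.2.10]{Hor}, the product of the coefficients is defined and has wave front set in $\Lambda_1+\Lambda_2$. Graded commutativity and the Leibniz rule extend from $\A$ by continuity. Apply Theorem \ref{thm:main}. The last claim holds because $\C_Z\to\A|_Z$ is a map of algebras.
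\end{proof}

\subsection{Currents on \texorpdfstring{$X$}{X} do not suffice}\label{ss:nogo}
The conjectures in \cite{Sch22} are phrased in terms of currents on $X$. Two examples show that a larger supply of currents is needed.

\begin{exmp}
Let $X$ be a point, $E=\C^2$ and $f=0$. Let $\Lambda$ be a union of two complex lines. Then $\mu$ is constant, and $H^\Lambda_*(\Z)$ is a shift of $H^{\BM}_*(\Lambda)$. It is nonzero in two degrees, whereas the currents on a point form a one-dimensional space.
\end{exmp}

\begin{exmp}
Let $f=(x_1^2,x_2^2):\C^2\to\C^2$, which is flat and proper. Here $d=0$ and $\Sigma=\{0\}\times\C^2$. On $\{\lambda_1\lambda_2\ne0\}$, the complex $\mu$ is a rank one local system in degree $2$, with monodromy $-1$ around each axis. Let $\Lambda$ be the diagonal. The local system is trivial on $\Lambda\setminus0$, so the cohomology of $\mu$ with supports in $\Lambda\setminus0$ is $H^{*-4}(\C^*)$. With supports in $0$ it is $\C$, in degree $4$. Hence
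\[H_0^\Lambda(\Z)=\C^2,\qquad H^\Lambda_{-1}(\Z)=\C .\]
The second group rules out currents on $X$ graded by dimension, as in Borel--Moore homology. The first rules out a subcomplex of germs of currents along $Z$ graded by degree, as in cohomology, because a closed current of degree zero is locally constant.
\end{exmp}

\section{Chern character currents}\label{sec:ch}

\subsection{The construction}
Suppose $X$ is quasi-projective, and let $\F$ be a bounded coherent complex on $\Z$. It is a dg-module over the Koszul algebra of $(E,f)$. Resolve it by modules induced from vector bundles on $X$, and truncate in a very negative degree. Since $X$ is smooth, this represents $\F$ by a bounded complex $(P,\partial)$ of vector bundles on $X$ with operators $h_\lambda$ of degree $-1$, linear in $\lambda\in E^\vee$, such that
\[(\partial+h_\lambda)^2=\widetilde f(x,\lambda).\]
The pair $(\pi^*P,\partial+h_\lambda)$ is the matrix factorization Koszul dual to $\F$. We use the following fact from \cite[Appendix H]{AG} and \cite[Proposition 2.3.9]{Tod}: this factorization is locally contractible on the complement of $\Ssupp(\F)$.

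Choose Hermitian metrics on $E$ and $P$ and a unitary connection $\nabla$ on $P$ preserving the grading. On $\pi^*P$ put
\[\delta=\la^{1/2}\partial+\la^{-1/2}h_\lambda,\qquad\Delta=\delta\delta^*+\delta^*\delta,\qquad v=\tfrac{i}{\sqrt2}(\delta-\delta^*).\]
Then $\delta^2=\widetilde f$. The operator $v$ is odd and self-adjoint, and $v^2=\frac12\Delta-w$. Let
\[\alpha=\Str\exp\big(-(\nabla+v)^2\big)\]
be Quillen's closed Chern form \cite{Qui}, with its component of degree $2k$ multiplied by $(2\pi i)^{-k}$.

\begin{thm}\label{thm:ch}
The form $\alpha$ is a section of $\W$. The closed current $\ch(\F):=\Phi(\alpha)$ satisfies
\[\WF(\ch(\F))\subset\Ssupp(\F),\]
and its class is the localized Chern character $\ch^X_Z(P)\in H_Z^*(X)$ of \cite{BFM}. In particular, $\ch(\F)$ is a smooth form if $\F$ is perfect.
\end{thm}

\subsection{Proof of Theorem \ref{thm:ch}}
\subsubsection{The wave front set}
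Put $\Xi=[\nabla,v]+\nabla^2$. It has positive form degree, and its coefficients are classical symbols in $(x,\lambda)$. Up to the normalizing constants, the Volterra expansion writes $e^{-w}\alpha$ as a finite sum of integrals
\begin{equation}\label{eq:volterra}
\pm\int_{t_0+\dots+t_l=1}\Str\big(e^{-t_0\Delta/2}\,\Xi\,e^{-t_1\Delta/2}\cdots\Xi\,e^{-t_l\Delta/2}\big)\,dt .
\end{equation}

We claim that $e^{-t\Delta/2}$, for $0\le t\le1$, is bounded in the symbol class $S^0_{1/2,1/2}$. Let $S$ be the self-adjoint operator on $\pi^*P\oplus\pi^*P^{\oplus2}$ whose off-diagonal blocks are the column $(\delta,\delta^*)$ and its adjoint. Then $\Delta$ is the first diagonal block of $S^2$. In a unitary frame, and for $|\gamma|+|\gamma'|\ge1$,
\[\partial_x^\gamma\partial_\lambda^{\gamma'}S=O(\la^{1/2-|\gamma'|})=O(\la^{(|\gamma|-|\gamma'|)/2}).\]
By Duhamel's formula the unitary operators $e^{i\tau S}$ satisfy the last bound, with constants polynomial in $\tau$. Integrating $e^{i\tau\sqrt t S}$ against a Gaussian in $\tau$ proves the claim. Thus $e^{-w}\alpha$ is a symbol of type $(\frac12,\frac12)$, and $\alpha\in\W$.

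The operator $\la^{-1/2}\delta=\partial+h_{\lambda/\la}$ extends continuously to $\oN$, with boundary value $\partial+h_\omega$. Outside $\Ssupp(\F)$ this operator admits a contracting homotopy, so its kernel lies in its image. It then has no common kernel with its adjoint. Hence $\Delta\ge c\la$ near every point of $B$ that is not a ray of $\Ssupp(\F)$. In \eqref{eq:volterra} some $t_i$ is at least $1/(l+1)$. So $e^{-w}\alpha$ decreases rapidly near such a point, and by interpolation so do its derivatives.

The coefficients of $\Phi(\alpha)$ are oscillatory integrals with phase $\langle\lambda,s\rangle$ and with these symbols as amplitudes. By \cite[Theorem 8.1.9]{Hor}, their wave front sets lie in $\{(x,0;0,\lambda):(x,\lambda)\in\Ssupp(\F)\}$.

\subsubsection{The class}
Where $v$ is invertible we have $\alpha=d\eta$, where, with the same normalization,
\[\eta=\int_1^\infty\Str\big(v\,e^{-(\nabla+\tau v)^2}\big)\,d\tau .\]
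The pair $(\alpha|_X,\eta|_{X\setminus Z})$ represents Quillen's relative Chern character of $(P,\partial)$, which is the localized Chern character; see \cite{Qui} and \cite[\S\S1 and 3.2]{PV}.

Along the rays $\gamma(x,t)$ used in \eqref{eq:class} we have $v^2=\frac12\Delta+t|f|^2\ge c(1+t)$, locally uniformly on $X\setminus Z$. By the Volterra expansion, $\gamma^*\eta$ decreases exponentially in $t$, with all its derivatives. Stokes' formula then gives $I\alpha=\eta|_{X\setminus Z}-dI\eta$. By \eqref{eq:class},
\[\cl(\ch(\F))=[\alpha|_X,\eta|_{X\setminus Z}]=\ch_Z^X(P).\]
This completes the proof. \qed

\appendix
\section{Sheaf theory}\label{app}

\subsection{Sobolev microfunctions}
Sheaves of Sobolev microfunctions go back to Fujiwara and Uchiyama \cite{FU}. The following property may well be known, and we include a proof.

\begin{lem}\label{lem:flabby}
For each $\sigma\in\R$, the sheaf on $S^*\R^n$ of microlocal germs of $H^\sigma$ distributions is flabby.
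\end{lem}

Flabbiness is a local property, so the same holds on any manifold.

\begin{proof}
Let $u$ be a section over an open set $O$. Choose a countable locally finite cover of $O$ by open sets $O_j\Subset O$, such that $u$ is represented on $O_j$ by a compactly supported $u_j\in H^\sigma$. Quantize a subordinate partition of unity. This gives operators $A_j$ of order $0$, with compactly supported kernels and microsupports in $O_j$, whose sum is microlocally $1$ on $O$.

Put $v_j=A_ju_j$ and $v_j'=v_j-\psi_{\varepsilon_j}*v_j$, where $\psi_\varepsilon$ is a mollifier. Then $v_j'$ and $v_j$ differ by a smooth function. As $\varepsilon_j\to0$, we have $v_j'\to0$ in $H^\sigma$. If $O_i\cap O_j=\varnothing$, we also have $A_iv_j'\to0$ in $C^\infty$, since the microsupport of $A_i$ misses $\WF(v_j)$. Choose $\varepsilon_j$ so that
\[\|v_j'\|_{H^\sigma}\le2^{-j},\qquad\|A_iv_j'\|_{H^j}\le2^{-j}\quad\text{whenever }i\le j\text{ and }O_i\cap O_j=\varnothing .\]
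Then $v=\sum v_j'$ lies in $H^\sigma$. For fixed $i$, the set $J$ of indices $j$ with $O_i\cap O_j\ne\varnothing$ is finite, and $A_i\sum_{j\notin J}v_j'$ is smooth. So wherever $A_i$ is elliptic, $v$ has the same germ as $\sum_{j\in J}A_ju_j$, namely $u$. These elliptic sets cover $O$, so $v$ extends $u$.
\end{proof}

\subsection{Sections with support}
\begin{lem}\label{lem:supports}
Let $C$ be a bounded complex of sheaves on a manifold, with a uniform filtration by subcomplexes $C_k$ of flabby sheaves. For every closed set $A$, the complex $\Gamma_AC$ is soft, and $\Gamma_AC\to R\Gamma_AC$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The complex $\Gamma_AC$ is the union of the complexes $\Gamma_AC_k$. These are flabby, so their union is soft. They also compute $R\Gamma_AC_k$. It therefore suffices to show that
\[\varinjlim_k\mathcal H^*\big(R\Gamma_A(C/C_k)\big)=0 .\]
Suppose $C$ lives in $n$ consecutive degrees. A composite of $n$ maps between complexes in those degrees, each zero on cohomology sheaves, is zero in the derived category. This follows by induction from the truncation triangles. Applying uniformity $n$ times, we find for each $k$ a $k'$ such that $C/C_k\to C/C_{k'}$ is zero in the derived category. It remains zero after applying $R\Gamma_A$.
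\end{proof}

\end{document}
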